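\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The Painlev\'e connecting solution by comparison]{A short construction of the connecting solution of the Painlev\'e phase transition model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\Delta y-x_1y-2y^3=0$ in $\R^2$ is a phase transition model whose pure phases are $\pm h(x_1)$, where $h$ is the Hastings-McLeod solution of the second Painlev\'e O.D.E. Clerc, Kowalczyk and Smyrnelis proved that these phases are joined by an odd, monotone solution, whose rescaled profile as $x_1\to-\infty$ is the Allen-Cahn heteroclinic orbit. We give a short proof of their full theorem, based on one elementary comparison principle that needs no condition at infinity. The proof uses no singularly perturbed problem, no moving planes, and no classification theorem for the Allen-Cahn equation. It also shows that the solution is unique.
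\end{abstract}

\maketitle

\section{Connecting solutions in the Allen-Cahn and Painlev\'e models}

In the Allen-Cahn model $u''=u^3-u$, the passage from the phase $-1$ to the phase $+1$ is described by the heteroclinic orbit $\eta(x)=\tanh(x/\sqrt2)$. The second Painlev\'e O.D.E.
\begin{equation}\label{ode}
y''-xy-2y^3=0,\qquad x\in\R,
\end{equation}
has a similar form, but its linear coefficient depends on $x$. Hastings and McLeod \cite{HM} proved that \eqref{ode} has a unique solution $h:\R\to(0,\infty)$ with
\begin{equation}\label{asy}
h(x)\sim\Ai(x)\quad\text{as }x\to\infty,\qquad h(x)\sim\sqrt{|x|/2}\quad\text{as }x\to-\infty,
\end{equation}
where $\Ai$ is the Airy function. Here $\pm h$ take the place of the phases $\pm1$. A transition between them needs a second variable, which leads to the Painlev\'e P.D.E.
\begin{equation}\label{pde}
\Delta y-x_1y-2y^3=0,\qquad x=(x_1,x_2)\in\R^2,
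\end{equation}
with energy
\[
E(u,A)=\int_A\Big[\frac12|\nabla u|^2+\frac12x_1u^2+\frac12u^4\Big].
\]
Such a transition was constructed by Clerc, Kowalczyk and Smyrnelis \cite{CKS}, who were motivated by defects in liquid crystals. Our purpose is to give a simpler proof of their result \cite[Theorem 1.1]{CKS}, which we now state. We write $\R^2_+=\{x_2>0\}$.

\begin{theorem}\label{main}
Equation \eqref{pde} has a solution $y\in C^\infty(\R^2)$ with the following properties.
\begin{itemize}
\item[(i)] $y$ is odd in $x_2$, and $y>0$ in $\R^2_+$.
\item[(ii)] For each $s_0\in\R$, the function $y$ and each of its derivatives are bounded on $[s_0,\infty)\times\R$.
\item[(iii)] $E(y,\supp\phi)\le E(y+\phi,\supp\phi)$ for every $\phi\in C_0^\infty(\R^2)$ that is odd in $x_2$.
\item[(iv)] $|y(x_1,x_2)|=O(\Ai(x_1))$ as $x_1\to\infty$, uniformly in $x_2$.
\item[(v)] Fix $b\in\R$, and for $t_1<0$ set
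\[
\tilde y(t_1,t_2):=\frac{\sqrt2}{(-\frac32t_1)^{1/3}}\;y\Big(-(-\tfrac32t_1)^{2/3},\ b+t_2(-\tfrac32t_1)^{-1/3}\Big).
\]
As $l\to-\infty$, the functions $\tilde y(t_1+l,t_2)$ converge in $C^1_\loc(\R^2)$ to $\eta(t_2)$ if $b=0$, to $1$ if $b>0$, and to $-1$ if $b<0$.
\item[(vi)] $y_{x_1}<0$ in $\R^2_+$.
\item[(vii)] $y_{x_2}>0$ in $\R^2$, and $y(x_1,x_2+l)\to\pm h(x_1)$ in $C^2_\loc(\R^2)$ as $l\to\pm\infty$.
\end{itemize}
\end{theorem}

In \cite{CKS}, $y$ is a blow-up limit of odd minimizers of a singularly perturbed Ginzburg-Landau energy. Property (v) is obtained by carrying minimality through a nonlinear change of variables and quoting two classification theorems for the Allen-Cahn P.D.E. Properties (vi) and (vii) come from gradient bounds for large $x_1$ and a moving plane argument in oblique sectors. Later, Smyrnelis \cite{Sm} constructed vortex solutions of the vector equation. He uses minimizers on balls, as we do, and again moving planes for monotonicity. Sourdis \cite{So} showed that any solution satisfying (vii) is minimal for all compactly supported perturbations, relying on \cite{CKS} for its existence. He also notes that such a solution had been briefly discussed in \cite{KS}.

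Our proof rests on the fact that $y$ is positive in $\R^2_+$, and that $(x_1y+2y^3)/y$ increases with $y>0$. In the plane, this is enough to place a positive solution above every subsolution with smaller boundary values, whatever their behaviour at infinity (Theorem \ref{comp}). Comparing $y$ with $h$ gives the bounds. Comparing $y$ with its translates gives the monotonicity. The same principle identifies all the limits in (v) and (vii). Apart from the existence of $h>0$ satisfying \eqref{asy}, we use only textbook elliptic theory.

Theorem \ref{comp} also yields at once two facts not stated in \cite{CKS}. Applied in $\R^2_+$, it shows that (i) alone determines the solution $y$. Applied in $\R^2$, it shows that every entire solution $u$ of \eqref{pde} satisfies $|u(x)|\le h(x_1)$.

\section{Positive solutions of Ginzburg-Landau type equations}

Let $B_R$ be the open disc of radius $R$ centered at the origin, and let $B_R^+=B_R\cap\R^2_+$. In this section $\Omega$ is one of the sets $\R^2$, $\R^2_+$, $B_R^+$. We consider
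\begin{equation}\label{gl}
\Delta v=V(x)v+2v^3,
\end{equation}
where $V\in C^\infty(\R^2)$ is arbitrary. The choice $V=x_1$ gives \eqref{pde}, and $V=-1$ gives the Allen-Cahn equation for $\sqrt2\,v$.

\begin{theorem}\label{comp}
Let $u,v\in C^2(\overline\Omega)$. Assume that $v$ is positive and solves \eqref{gl} in $\Omega$, and that
\[
\Delta u\ge Vu+2u^3\quad\text{in }\Omega,\qquad u\le v\quad\text{on }\partial\Omega,
\]
the last condition being void when $\Omega=\R^2$. Then $u\le v$ in $\Omega$. In particular, two positive solutions of \eqref{gl} in $\Omega$, of class $C^2(\overline\Omega)$ and equal on $\partial\Omega$, coincide.
\end{theorem}

We claim no novelty for the ideas behind this statement. On bounded domains, uniqueness of this kind is classical; see Brezis and Oswald \cite{BO}. The use of a superlinear term and a power of a cutoff function to remove conditions at infinity follows Brezis \cite{B}. For related results on unbounded domains, see Pigola, Rigoli and Setti \cite{PRS}, and the recent work of Rossi and Tough \cite{RT} on the role of the dimension in the uniqueness of Fisher-KPP steady states.

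We first recall the classical inequality of Jacobi and Picone. Let $X(\Omega)$ be the space of Lipschitz functions on $\overline\Omega$ that have bounded support and vanish on $\partial\Omega$.

\begin{lemma}\label{picone}
If $v\in C^2(\overline\Omega)$ is positive and solves \eqref{gl} in $\Omega$, then
\[
Q_v(\phi):=\int_\Omega\big[|\nabla\phi|^2+(V+2v^2)\phi^2\big]\ge0,\qquad\forall\phi\in X(\Omega).
\]
\end{lemma}

\begin{proof}
For $\phi\in C_0^\infty(\Omega)$, multiply \eqref{gl} by $\phi^2/v$ and integrate by parts. This gives $Q_v(\phi)=\int_\Omega|\nabla\phi-\frac\phi v\nabla v|^2\ge0$. Every element of $X(\Omega)$ is an $H^1$ limit of such functions, with supports in a fixed bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $w=(u-v)^+$. On the set $\{w>0\}$ we have $u>w>0$, and therefore
\[
\Delta(u-v)\ge(V+2v^2)w+2u(u+v)w\ge(V+2v^2)w+2w^3.
\]
Let $\zeta$ be Lipschitz with compact support in $\R^2$. We multiply by $w\zeta^2\in X(\Omega)$ and integrate by parts over $\Omega$. Since $\nabla(u-v)\cdot\nabla(w\zeta^2)=|\nabla(w\zeta)|^2-w^2|\nabla\zeta|^2$ a.e., we obtain
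\[
Q_v(w\zeta)+2\int_\Omega w^4\zeta^2\le\int_\Omega w^2|\nabla\zeta|^2.
\]
The first term is nonnegative by Lemma \ref{picone}. Take $\zeta=\chi^2$, where $\chi=(1-|x|/r)^+$ and $r>0$. By the Cauchy-Schwarz inequality on $\Omega\cap B_r$,
\[
\int_\Omega(w\chi)^4\le\frac2{r^2}\int_\Omega(w\chi)^2\le\frac{2\sqrt\pi}{r}\Big(\int_\Omega(w\chi)^4\Big)^{1/2}.
\]
Thus $\int_\Omega(w\chi)^4\le4\pi/r^2$. As $r\to\infty$, $\chi$ increases to $1$, so $w\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We construct $y$ as a monotone limit of solutions on half-discs, and then verify its properties in order. Besides elliptic regularity, we use three standard facts \cite[Chapters 3 and 4]{GT}.
\begin{itemize}
\item[(a)] \emph{Strong maximum principle.} If $c$ is continuous, of any sign, then a nonnegative $C^2$ solution of $\Delta w=cw$ in a connected open set is either positive or identically zero.
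\item[(b)] \emph{Gradient estimate.} There is an absolute constant $C$ such that $|\nabla w(x)|\le C\sup_{x+B_1}(|w|+|\Delta w|)$ for all smooth $w$.
\item[(c)] \emph{Compactness.} Let $v_n$ be smooth solutions of \eqref{gl} on open sets exhausting $\R^2$, with potentials $V_n\to V$ in $C^\infty_\loc(\R^2)$. If the $v_n$ are locally uniformly bounded, then a subsequence converges in $C^\infty_\loc(\R^2)$ to a solution of \eqref{gl}. This follows from repeated use of (b) and Ascoli's theorem.
\end{itemize}

\begin{proof}[Construction of $y$, and proof of (i) and (iv)]
Since $x_1u^2+u^4\ge-x_1^2/4$, the direct method gives a minimizer $y_n$ of $E(\cdot,B_n^+)$ in $H^1_0(B_n^+)$. Replacing it by $|y_n|$, we may assume that $y_n\ge0$. Extend $y_n$ to $B_n$ as an odd function of $x_2$. The extension is a weak solution of \eqref{pde} in $B_n$, by minimality for odd test functions and by symmetry for even ones. It belongs to $H^1_0(B_n)$, hence to every $L^p(B_n)$ with $p<\infty$, and so $y_n\in C^\infty(\overline{B_n})$ by elliptic regularity.

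Take $0\not\equiv\phi\in C_0^\infty(\R^2_+)$, translated so far to the left that $\int(|\nabla\phi|^2+x_1\phi^2)<0$. Then $E(\epsilon\phi,\supp\phi)<0$ for small $\epsilon>0$. Hence, for all large $n$, we have $y_n\not\equiv0$, and $y_n>0$ in $B_n^+$ by (a). For these $n$, Theorem \ref{comp} gives
\[
0<y_n\le y_{n+1}\le h(x_1)\quad\text{in }B_n^+.
\]
By (c), $y_n$ converges to a smooth solution $y$ of \eqref{pde}. It satisfies (i) and
\begin{equation}\label{bound}
|y(x_1,x_2)|\le h(x_1)\quad\text{in }\R^2.
\end{equation}
Property (iv) follows from \eqref{bound} and \eqref{asy}.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Call $f$ rapidly decaying if $(1+|x_1|)^mf$ is bounded on $[s_0,\infty)\times\R$ for all $m$ and $s_0$. By \eqref{bound} and \eqref{asy}, $y$ is rapidly decaying. Suppose that all its derivatives of order at most $k$ are, and let $|\alpha|=k$. Then $\Delta\partial^\alpha y=\partial^\alpha(x_1y+2y^3)$ is rapidly decaying, and by (b) so is $\nabla\partial^\alpha y$. This proves (ii) by induction.

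Next, let $\phi\in C_0^\infty(\R^2)$ be odd in $x_2$, and let $K=\supp\phi$. When we expand the energy of $y+\phi$, the terms linear in $\phi$ cancel by \eqref{pde}. What remains is
\[
E(y+\phi,K)-E(y,K)=\frac12\int_{\R^2}\big[|\nabla\phi|^2+(x_1+2y^2)\phi^2\big]+\frac12\int_{\R^2}\phi^2(2y+\phi)^2,
\]
a form of the energy splitting of Lassoued and Mironescu \cite{LM}. Since $\phi$ is odd, its restriction to the upper half-plane lies in $X(\R^2_+)$, and the first term on the right equals $Q_y(\phi)$ with $\Omega=\R^2_+$. Lemma \ref{picone} now gives (iii).
\end{proof}

\begin{proof}[Proof of (v)]
By oddness we may assume that $b\ge0$. As in \cite{CKS} we pass to an Allen-Cahn limit, but we do so by an affine rescaling. For $a>0$, the function
\[
Y_a(s):=\frac1a\,y\Big(-a^2+\frac{s_1}a,\ b+\frac{s_2}a\Big)
\qquad\text{solves}\qquad
\Delta Y_a=\Big(-1+\frac{s_1}{a^3}\Big)Y_a+2Y_a^3.
\]
By \eqref{bound} and \eqref{asy}, $Y_a$ is locally uniformly bounded as $a\to\infty$. By (c), every sequence $a\to\infty$ has a subsequence along which $Y_a$ converges in $C^\infty_\loc(\R^2)$ to a solution $Z$ of $\Delta Z=-Z+2Z^3$. Set
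\[
\Omega=\R^2_+,\quad Z_*=\eta(s_2)/\sqrt2\quad\text{if }b=0;\qquad\quad
\Omega=\R^2,\quad Z_*=1/\sqrt2\quad\text{if }b>0.
\]
Then $Z_*$ is a positive solution of the same equation in $\Omega$. By (i), $Z\ge0$ in $\Omega$ and $Z=Z_*$ on $\partial\Omega$.

We claim that $Z\not\equiv0$ in $\Omega$. If $\phi\in C_0^\infty(\Omega)$, then $x\mapsto\phi\big(a(x_1+a^2),a(x_2-b)\big)$ is supported in $\R^2_+$ for large $a$. Apply Lemma \ref{picone} to $y$ and this test function, change variables, and pass to the limit. We find
\[
\int_\Omega\big[|\nabla\phi|^2+(2Z^2-1)\phi^2\big]\ge0,\qquad\forall\phi\in C_0^\infty(\Omega).
\]
If $Z\equiv0$ in $\Omega$, this fails for $\phi(s/r)$ with $\phi\not\equiv0$ and $r$ large. The claim follows. Hence $Z>0$ in $\Omega$ by (a), and $Z=Z_*$ in $\Omega$ by Theorem \ref{comp}. When $b=0$, this equality extends to $\R^2$ by oddness. The limit does not depend on the subsequence, so $Y_a\to Z_*$ in $C^\infty_\loc(\R^2)$ as $a\to\infty$.

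To return to $\tilde y$, put $a=(-\frac32l)^{1/3}$ and $\rho(t_1)=(1+t_1/l)^{1/3}$. Then $(-\frac32(t_1+l))^{1/3}=a\rho$, and
\[
\tilde y(t_1+l,t_2)=\frac{\sqrt2}{\rho}\,Y_a\Big(a^3(1-\rho^2),\ \frac{t_2}\rho\Big).
\]
As $l\to-\infty$, we have $\rho\to1$ in $C^1_\loc(\R)$. The function $a^3(1-\rho^2)$ vanishes at $t_1=0$ and has derivative $1/\rho$. Thus the argument of $Y_a$ tends to $(t_1,t_2)$ in $C^1_\loc(\R^2)$, and $\tilde y(t_1+l,t_2)\to\sqrt2\,Z_*(t_1,t_2)$ in $C^1_\loc(\R^2)$.
\end{proof}

\begin{proof}[Proof of (vi) and (vii)]
We compare $y$ with its translates. This is the idea of the sliding method \cite{BN}, but here each translate is handled in one step. Let $\tau>0$.

The function $u(x)=y(x_1+\tau,x_2)$ vanishes on $\partial\R^2_+$ and satisfies
\[
\Delta u=(x_1+\tau)u+2u^3\ge x_1u+2u^3\quad\text{in }\R^2_+.
\]
Theorem \ref{comp} gives $u\le y$, so $y_{x_1}\le0$ in $\R^2_+$. If $y_{x_1}$ vanished at a point of $\R^2_+$, it would have a local maximum there. But at that point $\Delta y_{x_1}=(x_1+6y^2)y_{x_1}+y=y>0$, a contradiction. This proves (vi).

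The function $v(x)=y(x_1,x_2+\tau)$ solves \eqref{pde} and is positive on $\overline{\R^2_+}$. Theorem \ref{comp} gives $y\le v$ in $\R^2_+$. Hence $y_{x_2}\ge0$ in $\R^2_+$, and in all of $\R^2$ because $y_{x_2}$ is even in $x_2$. Moreover $\Delta y_{x_2}=(x_1+6y^2)y_{x_2}$, and $y_{x_2}\not\equiv0$ by (i). Thus $y_{x_2}>0$ by (a).

Finally, as $l\to\infty$, the solutions $y(x_1,x_2+l)$ increase to a function $g(x_1)$ with $0<g\le h$. By (c), the convergence holds in $C^2_\loc(\R^2)$, and $g$ solves \eqref{pde}. Theorem \ref{comp} with $\Omega=\R^2$ gives $g=h$. The limit as $l\to-\infty$ is $-h$ by oddness, and (vii) is proved.
\end{proof}

\end{document}
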